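\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\hdet}[1]{{\textstyle \det^{[#1]}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\title{\bfseries Row operations and the hyperdeterminantal formula\\
for Jack functions of rectangular shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsumoto expressed the rectangular Jack functions with parameter $m$ or $1/m$
as Toeplitz hyperdeterminants.
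We prove both of his formulas, with their constants, directly from the definition of Jack functions.
One round of row operations and the pigeonhole principle give the leading term
of the hyperdeterminant in a single variable.
This leading term identifies the Jack function and also determines the constant.

\medskip
\noindent
{\bf MSC-class}: primary 05E05; secondary 15A15 \\
{\bf Key words}: Jack function, Jacobi-Trudi formula, Toeplitz hyperdeterminant, row operation.
\end{abstract}

\section{Introduction}

For a rectangular partition, the Jacobi-Trudi formula and its dual are Toeplitz determinants
in the complete and the elementary symmetric functions:
$$
s_{(L^n)}=\det(h_{L+i-j})_{1\le i,j\le n}, \qquad
s_{(n^L)}=\det(e_{L+i-j})_{1\le i,j\le n}.
$$
Matsumoto \cite{Matsumoto} found that they extend to Jack functions when the determinant
is replaced by Cayley's hyperdeterminant $\hdet{2m}$.
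His theorem says that, for all positive integers $m$, $n$ and $L$,
\begin{align}
Q_{(L^n)}^{(1/m)} &= \frac{n!\,(m!)^n}{(mn)!}\,
\hdet{2m}\bigl(g^{(1/m)}_{L+i_1+\cdots+i_m-i_{m+1}-\cdots-i_{2m}}\bigr)_{1\le i_1,\dots,i_{2m}\le n},
\label{EqQ}\\
P_{(n^L)}^{(m)} &= \frac{n!\,(m!)^n}{(mn)!}\,
\hdet{2m}\bigl(e_{L+i_1+\cdots+i_m-i_{m+1}-\cdots-i_{2m}}\bigr)_{1\le i_1,\dots,i_{2m}\le n},
\label{EqP}
\end{align}
where $g_k^{(1/m)}$ is the one-row Jack $Q$-function.

The proof in \cite{Matsumoto} writes the hyperdeterminant as an integral over a torus.
It then draws on the orthogonality of Jack polynomials on the torus, their explicit norms,
Dyson's integral, the dual Cauchy formula, and the duality between the parameters $\alpha$ and $1/\alpha$.
Belbachir, Boussicault and Luque \cite{BBL} treat almost rectangular shapes with the same tools.
The equivalent integral form of \eqref{EqQ} goes back to Mimachi and Yamada \cite{MY},
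who used differential operators.

The work closest to ours is that of Cai and Jing \cite{CJ} and Cai \cite{Cai}.
In \cite{CJ}, triangularity reduces \eqref{EqQ}, up to a scalar,
to the vanishing of certain coefficients of
\begin{equation}\label{EqKernel}
\prod_{p\ne q}(1-z_p/z_q)^m\prod_{p}(1-xz_p)^{-m}.
\end{equation}
The vanishing is the main difficulty. It is proved there by splitting \eqref{EqKernel}
into partial fractions and controlling the numerators by induction and repeated differentiation.
Cai \cite{Cai} finds an explicit splitting of a $q$-analogue of \eqref{EqKernel}
and evaluates the resulting sums.
He obtains a formula for Macdonald functions whose limit as $q\to1$ is \eqref{EqQ}.
Coefficients of this kind are also the subject of Kadell's orthogonality conjecture \cite{Kadell},
proved in \cite{KLW} and \cite{Cai}.

We keep the triangularity argument of \cite{CJ}, and replace the analysis of \eqref{EqKernel}
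by row operations on the hyperdeterminant itself.
Let $x$ be one of the variables.
After the operations, an entry has degree at most $-m$ in $x$ unless more than half of its indices
agree with those of a fixed corner of the array.
A term of the hyperdeterminant contains at most one such exceptional entry,
and so the leading term in $x$ is read off from the corner entry and its minor.
For $L>0$ this gives the required vanishing, and for $L=0$ it gives the constant
in \eqref{EqQ} and \eqref{EqP}.

Thus we need no partial fractions, $q$-analogues or summation identities,
and none of the theorems listed above as inputs to \cite{Matsumoto}.
Apart from the definition of Jack functions, we use two elementary facts
about bases of symmetric functions, \eqref{EqDual} and \eqref{EqElem} below.
The hyperdeterminantal tools are classical.
In particular, Luque and Thibon \cite{LT} used triangular transformations of the array,
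and the isolation of a corner entry, in their version of Selberg's proof of his integral formula.
What appears to be new is the degree count in the proof of Proposition \ref{PropLeading}.

In \S 2 we recall two rules for hyperdeterminants.
In \S 3 we compute the leading term, and in \S 4 we deduce \eqref{EqQ} and \eqref{EqP}.

\section{Hyperdeterminants}

Fix a positive integer $m$ and write $[n]=\{1,\dots,n\}$.
Let $A=(A(\bi))$ be an array over a commutative $\bQ$-algebra,
indexed by the {\it positions} $\bi=(i_1,\dots,i_{2m})\in[n]^{2m}$.
Its hyperdeterminant is
\begin{equation}\label{EqDef}
\hdet{2m}(A)=\frac1{n!}\sum_{\sigma_1,\dots,\sigma_{2m}\in\mathfrak{S}_n}
\sgn(\sigma_1)\cdots\sgn(\sigma_{2m})\prod_{p=1}^n A(\sigma_1(p),\dots,\sigma_{2m}(p)),
\end{equation}
which is $1$ for $n=0$.
The entries with $i_s=j$ form the {\it slice} $j$ in direction $s$.
Slices play the role of rows and columns:
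each term of \eqref{EqDef} takes exactly one factor from each slice.
The following rules are well known, see e.g.\ \cite[\S 2]{LT}.

\begin{lem}\label{LemRules}
{\rm (i)} Adding a multiple of one slice to another slice in the same direction
does not change $\hdet{2m}(A)$.

{\rm (ii)} The terms that use a given position $\bc$ contribute
$(-1)^{c_1+\cdots+c_{2m}}A(\bc)\,\hdet{2m}(A^{\bc})$ to \eqref{EqDef},
where $A^{\bc}$ is obtained from $A$ by deleting the $2m$ slices through $\bc$.
\end{lem}

\begin{proof}
(i) If all permutations except $\sigma_s$ are fixed, the sum over $\sigma_s$ is an ordinary determinant.
An operation on slices in direction $s$ is a column operation on this determinant.

(ii) Replacing every $\sigma_s$ by $\sigma_s\tau$ permutes the factors of a term,
and preserves its sign because $2m$ is even.
So we may require $\sigma_s(n)=c_s$ for all $s$, provided we replace $1/n!$ by $1/(n-1)!$.
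Then $\sgn(\sigma_s)$ is $(-1)^{n-c_s}$ times the sign of the word $\sigma_s(1)\cdots\sigma_s(n-1)$,
which gives the claim.
\end{proof}

\section{Toeplitz hyperdeterminants}

Let $F(z)=\sum_k f_kz^k$ be a power series over a commutative $\bQ$-algebra $R$,
with $f_0=1$ and $f_k=0$ for $k<0$.
For integers $n,L\ge0$ put
$$
k(\bi)=L+i_1+\cdots+i_m-i_{m+1}-\cdots-i_{2m},\qquad
T_{n,L}(F)=\hdet{2m}\bigl(f_{k(\bi)}\bigr)_{\bi\in[n]^{2m}}.
$$
In each term the $n$ subscripts add up to $nL$. Collecting terms, we get
\begin{equation}\label{EqExpand}
T_{n,L}(F)=d_n\,f_L^{\,n}+\sum_{\substack{|\nu|=nL,\ \ell(\nu)\le n\\ \nu\ne(L^n)}}t_\nu\, f_\nu ,
\end{equation}
where $\nu$ runs over partitions, $f_\nu=f_{\nu_1}f_{\nu_2}\cdots$,
and the coefficients are rational numbers independent of $F$.
The coefficient $d_n$ comes from the terms in which $i_1+\cdots+i_m=i_{m+1}+\cdots+i_{2m}$
for every factor, so it is also independent of $L$.
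In particular, $T_{n,0}(F)=d_n$.

Let $x$ be an indeterminate over $R$.
We write $O(x^a)$ for an element of $R[x,x^{-1}]$ in which all exponents are at most $a$,
and $[z^k]W$ for the coefficient of $z^k$ in a Laurent series $W$.

\begin{prop}\label{PropLeading}
Let $H(z)=(1-xz)^{-m}F(z)$. For $n\ge1$ and $L\ge0$, we have
$$
T_{n,L}(H)=\binom{L+mn-1}{m-1}\,T_{n-1,L}(F)\,x^L+O(x^{L-1}).
$$
\end{prop}

\begin{proof}
The maximum of $k(\bi)$ is $N=L+m(n-1)$. It is attained only at the corner
$\bc=(n,\dots,n,1,\dots,1)$, where $n$ and $1$ are each repeated $m$ times.

In each direction in turn, we subtract from every slice not containing $\bc$
its neighbor on the side of $\bc$, multiplied by $x^{-1}$.
Explicitly, for $s\le m$ we subtract $x^{-1}$ times slice $j+1$ from slice $j$
in the order $j=1,\dots,n-1$,
and for $s>m$ we subtract $x^{-1}$ times slice $j-1$ from slice $j$ in the order $j=n,\dots,2$.
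Each subtraction changes an entry $[z^k]W$ into
$$
[z^k]W-x^{-1}[z^{k+1}]W=[z^k]\,uW,\qquad u=1-\frac1{xz}.
$$
By Lemma \ref{LemRules} (i), we therefore have $T_{n,L}(H)=\hdet{2m}(B)$, where
$$
B(\bi)=[z^{k(\bi)}]\,u^{r(\bi)}H,\qquad r(\bi)=\#\{s \mid i_s\ne c_s\}.
$$
Since $[z^k]H=O(x^k)$ for all $k$, and $B(\bc)=[z^N]H$, we see that
\begin{equation}\label{EqAll}
B(\bi)=O(x^{k(\bi)}),\qquad B(\bc)=\binom{N+m-1}{m-1}x^N+O(x^{N-1}).
\end{equation}
Since $u^mH=(-xz)^{-m}F$, we also see that
\begin{equation}\label{EqFar}
B(\bi)=(-x)^{-m}f_{k(\bi)+m}+O(x^{-m-1})\qquad\text{if } r(\bi)\ge m.
\end{equation}

A position with $r(\bi)<m$ agrees with $\bc$ in more than half of its coordinates.
Any two such positions lie in a common slice, so a term of $\hdet{2m}(B)$ uses at most one of them.
By \eqref{EqFar}, every term thus has $n-1$ factors that are $O(x^{-m})$.
If the term does not use $\bc$, its remaining factor is $O(x^{N-1})$ by \eqref{EqAll},
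and the term is $O(x^{L-1})$.
Lemma \ref{LemRules} (ii) now gives
$$
T_{n,L}(H)=(-1)^{m(n-1)}B(\bc)\,\hdet{2m}(B^{\bc})+O(x^{L-1}).
$$
The formula \eqref{EqFar} applies to every entry of $B^{\bc}$.
Renumbering the last $m$ indices from $2,\dots,n$ to $1,\dots,n-1$ absorbs the shift by $m$
in the subscript, so that
$$
\hdet{2m}(B^{\bc})=(-x)^{-m(n-1)}\bigl(T_{n-1,L}(F)+O(x^{-1})\bigr).
$$
Inserting this and the value of $B(\bc)$ from \eqref{EqAll} completes the proof.
\end{proof}

\begin{cor}\label{CorConstant}
We have $d_n=\dfrac{(mn)!}{n!\,(m!)^n}$.
\end{cor}

\begin{proof}
For $L=0$ the proposition reads
$d_n=\binom{mn-1}{m-1}d_{n-1}=\frac1n\binom{mn}{m}d_{n-1}$, and $d_0=1$.
\end{proof}

\begin{example}
For $m=n=2$ we have $T_{2,L}(F)=3f_L^2-4f_{L+1}f_{L-1}+f_{L+2}f_{L-2}$. Thus $d_2=3$, and
$$
T_{2,1}(H)=3(2x+f_1)^2-4(3x^2+2f_1x+f_2)=4f_1\,x+(3f_1^2-4f_2),
$$
in agreement with the proposition. \qed
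\end{example}

\begin{remark}
Since $\prod_{p\ne q}(1-z_p/z_q)=\det(z_p^{\,j})\det(z_p^{-j})$, where $p,q,j\in[n]$,
the constant term of $\prod_{p\ne q}(1-z_p/z_q)^m$ is $n!\,d_n$.
So Corollary \ref{CorConstant} is Dyson's identity for equal parameters \cite{Dyson,Good},
obtained here as a by-product. \qed
\end{remark}

\section{Jacobi-Trudi type formula for rectangular Jack functions}

\subsection{Basic properties of Jack functions}

We use the notation of \cite{Mac} for symmetric functions in $\bx=(x_1,x_2,\dots)$,
and take real coefficients.
Thus $m_\lambda$, $e_\lambda$ and $p_\lambda$ are the monomial, elementary and power-sum bases,
$\lambda'$ is the conjugate of $\lambda$,
and $z_\lambda$ is the order of the centralizer of a permutation of cycle type $\lambda$.
Partitions of the same size are ordered by dominance.
Note that $\kappa\le\mu$ implies $\kappa_1\le\mu_1$ and $\ell(\kappa)\ge\ell(\mu)$.

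For $\alpha>0$, a positive definite scalar product is given by
$\langle p_\lambda,p_\mu\rangle_\alpha=\delta_{\lambda\mu}z_\lambda\alpha^{\ell(\lambda)}$.
By definition \cite[\S VI-10]{Mac}, the Jack functions $P^{(\alpha)}_\lambda$
form the orthogonal basis such that
\begin{equation}\label{EqTri}
P_\lambda^{(\alpha)}\in m_\lambda+\mathrm{span}\{m_\mu\mid\mu<\lambda\},
\end{equation}
and $Q^{(\alpha)}_\lambda$ is the multiple of $P^{(\alpha)}_\lambda$ with
$\langle Q^{(\alpha)}_\lambda,P^{(\alpha)}_\lambda\rangle_\alpha=1$.
Put
\begin{align*}
G^{(\alpha)}(z)&=\sum_k g_k^{(\alpha)}z^k=\prod_i(1-x_iz)^{-1/\alpha}
=\exp\sum_{r\ge1}\frac{p_rz^r}{\alpha r},\\
E(z)&=\sum_k e_kz^k=\prod_i(1+x_iz)=\exp\sum_{r\ge1}\frac{(-1)^{r-1}p_rz^r}{r}.
\end{align*}
We take the first line as the definition of $g_k^{(\alpha)}$.
The equality $g_k^{(\alpha)}=Q^{(\alpha)}_{(k)}$ is the case $b=1$ of Lemma \ref{LemRect} below.

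Expanding $\prod_jG^{(\alpha)}(y_j)$ in two ways gives
$\sum_\lambda g^{(\alpha)}_\lambda(\bx)m_\lambda(\by)
=\sum_\lambda z_\lambda^{-1}\alpha^{-\ell(\lambda)}p_\lambda(\bx)p_\lambda(\by)$,
which says that
\begin{equation}\label{EqDual}
\langle g^{(\alpha)}_\lambda,m_\mu\rangle_\alpha=\delta_{\lambda\mu}.
\end{equation}
We also use the fundamental theorem of symmetric functions in the form \cite[\S I (2.3)]{Mac}:
\begin{equation}\label{EqElem}
e_{\lambda'}\in m_\lambda+\mathrm{span}\{m_\mu\mid\mu<\lambda\}.
\end{equation}

The next lemma isolates the triangularity argument used in \cite[\S 3.4]{CJ}.

\begin{lem}\label{LemRect}
Let $\lambda=(a^b)$ with $a,b\ge1$.
Suppose that $\phi=\sum_\nu v_\nu\, g^{(\alpha)}_\nu$,
summed over the partitions $\nu$ of $ab$ with $\ell(\nu)\le b$,
and that $\phi$ has degree at most $a$ in $x_1$.
Then
$$
\phi=v_\lambda\,Q^{(\alpha)}_\lambda=w\,P^{(\alpha)}_\lambda,
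$$
where $w$ is the coefficient of $x_1^a\cdots x_b^a$ in $\phi$.
\end{lem}

\begin{proof}
By the degree bound, $\phi$ is a linear combination of the $m_\mu$ with $\mu_1\le a$.
By \eqref{EqTri}, it is then a linear combination of the $P^{(\alpha)}_\mu$ with $\mu_1\le a$.
Every such partition $\mu$ of $ab$, other than $\lambda$, has more than $b$ parts.
By \eqref{EqDual}, $\phi$ is orthogonal to all $m_\kappa$ with $\ell(\kappa)>b$,
and so to all $P^{(\alpha)}_\mu$ with $\ell(\mu)>b$.
Hence $\phi$ is a multiple of $P^{(\alpha)}_\lambda$, and the multiplier is $w$ by \eqref{EqTri}.
Finally, every $\kappa<\lambda$ has more than $b$ parts, so that
$\langle\phi,P^{(\alpha)}_\lambda\rangle_\alpha=\langle\phi,m_\lambda\rangle_\alpha=v_\lambda$.
\end{proof}

\subsection{Proof of the formula}

In the notation of \S 3, the formulas \eqref{EqQ} and \eqref{EqP} read as follows.

\begin{thm}[Matsumoto \cite{Matsumoto}]\label{ThmMain}
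For all positive integers $m$, $n$ and $L$,
$$
T_{n,L}(G^{(1/m)})=\frac{(mn)!}{n!\,(m!)^n}\,Q^{(1/m)}_{(L^n)},\qquad
T_{n,L}(E)=\frac{(mn)!}{n!\,(m!)^n}\,P^{(m)}_{(n^L)}.
$$
\end{thm}

\begin{proof}
By Corollary \ref{CorConstant}, the constant in both formulas is $d_n$.
Put $\phi=T_{n,L}(G^{(1/m)})$ and $\psi=T_{n,L}(E)$.

Proposition \ref{PropLeading}, with $x=x_1$ and $F(z)=\prod_{i\ge2}(1-x_iz)^{-m}$,
shows that $\phi$ has degree at most $L$ in $x_1$.
By \eqref{EqExpand} and Lemma \ref{LemRect}, we get $\phi=d_nQ^{(1/m)}_{(L^n)}$.

The same degree bound and \eqref{EqElem} show that
$\phi$ is a linear combination of the $e_\nu$ with $\ell(\nu)\le L$.
The algebra homomorphism $p_r\mapsto(-1)^{r-1}p_r/m$ sends $G^{(1/m)}$ to $E$, and $E$ to $G^{(m)}$.
Applying it to $\phi$, we see that $\psi$ is a linear combination of the $g^{(m)}_\nu$ with $\ell(\nu)\le L$.
Moreover, $\psi$ has degree at most $n$ in $x_1$, because each $e_k$ has degree at most one in $x_1$.
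So Lemma \ref{LemRect} gives $\psi=wP^{(m)}_{(n^L)}$.
To find $w$, set $x_i=0$ for $i>L$.
Then $e_k=0$ for $k>L$, and \eqref{EqExpand} reduces to $d_ne_L^n=d_n\,x_1^n\cdots x_L^n$.
Hence $w=d_n$.
\end{proof}

\begin{remark}
In \cite{Matsumoto}, $Q^{(\alpha)}_\lambda$ is introduced as
$c_\lambda(\alpha)c'_\lambda(\alpha)^{-1}P^{(\alpha)}_\lambda$,
where $c_\lambda$ and $c'_\lambda$ are the two hook products.
For rectangles with $\alpha=1/m$, the agreement of the two normalizations
also follows from Proposition \ref{PropLeading}.
Applied successively to $x_1,\dots,x_n$, it shows that the coefficient of $x_1^L\cdots x_n^L$ in $\phi$ is
$\prod_{i=1}^n\binom{L+mi-1}{m-1}$.
Dividing by $d_n=\prod_{i=1}^n\binom{mi-1}{m-1}$, we obtain from Lemma \ref{LemRect}
$$
Q^{(1/m)}_{(L^n)}=\prod_{i=1}^n\prod_{j=1}^L\frac{mi+j-1}{m(i-1)+j}\cdot P^{(1/m)}_{(L^n)},
$$
and this double product is $c_{(L^n)}(1/m)/c'_{(L^n)}(1/m)$. \qed
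\end{remark}

\end{document}
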